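# A short proof that analytic four-dimensional metrics can be block diagonalised

Claude

*Autonomous unpublished manuscript*

**Abstract.** Grant and Vickers proved that every analytic metric in dimension four is locally block diagonal, with two $2\times2$ blocks, in suitable coordinates. Their proof prolongs an exterior differential system and applies the Cartan–Kähler theorem. We give a short direct proof, valid in every signature. The obstruction to completing two functions to such a coordinate system is a 3-form $\Theta$ of second order in these functions, and $d\Theta$ is again only of second order. Replacing one of the two equations $\Theta=0$ by $d\Theta=0$ gives a Cauchy–Kovalevskaya system for two unknowns.

## 1. Introduction

Throughout, "analytic" means real-analytic.

**Theorem** (Grant–Vickers [7]). *Let $g$ be an analytic metric, of any signature, on an analytic four-manifold $M$, and let $p\in M$. There are analytic coordinates $(u,v,r,s)$ near $p$ in which the matrix of $g$ has the form*

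$$
\begin{pmatrix} *&*&0&0\\ *&*&0&0\\ 0&0&*&*\\ 0&0&*&*\end{pmatrix}.
$$

**Previous results.** Three-dimensional Riemannian metrics can be locally diagonalised. See Cartan [2] for the analytic case and DeTurck and Yang [4] for the smooth case. In dimension four there are curvature obstructions to diagonalisation [4, 9], and the block form above is the natural substitute. It was suggested by D. Robinson and established in [7], where the proof is written for Riemannian metrics and is stated to adapt to the other signatures. I know of no other proof. Later papers, including Bokulić and Smolić [1] and the 2026 paper of Derdzinski and Park [3], quote the result from [7].

The difficulty is that every hypersurface is characteristic for the obvious equations [7, §3]. Grant and Vickers therefore set up an exterior differential system on the ten-dimensional frame bundle. It fails Cartan's test, so they prolong it to a 30-dimensional manifold. There they find essential torsion and restrict to a 29-dimensional submanifold. They then absorb the remaining torsion, compute the Cartan characters $(6,6,5,2)$, show that the prolonged tableau has dimension 41, and apply the Cartan–Kähler theorem.

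**What is new.** The contribution of this note is the proof in §3. It reduces the theorem to one linear scalar equation for the initial data, followed by one second-order Cauchy problem for two functions. The check that this problem is non-characteristic is the computation of a diagonal $2\times2$ matrix at one point. There is no frame bundle, torsion absorption or involutivity test, and no result of [7] is used. All signatures are treated at once.

## 2. Tools

Besides the analytic inverse and implicit function theorems, we use two textbook results. Both also underlie the proof in [7], the first through the Cartan–Kähler theorem.

**Cauchy–Kovalevskaya** [6, Ch. 1]. Consider a system

$$
\partial_\tau^m w=G\bigl(\xi,\tau,(\partial_\xi^\alpha\partial_\tau^j w)_{|\alpha|+j\le m,\ j<m}\bigr)
$$

for a vector-valued function $w(\xi,\tau)$, with analytic data $\partial_\tau^jw|_{\tau=0}$ for $0\le j<m$. Suppose that $G$ is analytic near the values which the data give to its arguments at the origin. Then there is an analytic solution with these data near the origin.

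**Frobenius** [8, Ch. 2]. Let $X,Y$ be pointwise independent analytic vector fields on a four-manifold, with $[X,Y]\in\operatorname{span}(X,Y)$ everywhere. Then locally there are analytic functions $r,s$ with $\operatorname{span}(X,Y)=\ker dr\cap\ker ds$.

## 3. Proof of the theorem

We work near $p$ and shrink neighbourhoods without comment. Take normal coordinates $(x,y,z,t)$ centred at $p$. At the origin we then have

$$
(g^{jk})=\operatorname{diag}(\varepsilon_x,\varepsilon_y,\varepsilon_z,\varepsilon_t),\qquad \varepsilon_k=\pm1,\qquad dg^{jk}=0,\qquad \Gamma^j_{lm}=0 .
$$

The indices $j,k,l,m$ run over $x,y,z,t$, with the summation convention. Subscripts on the functions $u,v,b$ denote partial derivatives. Put $\Omega=dx\wedge dy\wedge dz\wedge dt$.

For functions $u,v$ with gradients $\nabla u,\nabla v$, define

$$
\beta=g([\nabla u,\nabla v],\,\cdot\,),\qquad \Theta=du\wedge dv\wedge\beta .
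$$

Where $du\wedge dv\ne0$, the equation $\Theta=0$ is the Frobenius condition for $\nabla u,\nabla v$. We shall obtain it by solving

$$
d\Theta=0,\qquad dz\wedge\Theta=0 \tag{1}
$$

with suitable data on $\Sigma=\{t=0\}$.

Since the Levi-Civita connection is torsion-free,

$$
\beta_m=g^{jk}u_j\,(v_{km}-\Gamma^l_{km}v_l)-g^{jk}v_j\,(u_{km}-\Gamma^l_{km}u_l).
$$

That is,

$$
\beta=g^{jk}(u_j\,dv_k-v_j\,du_k)+u_jv_k\,\gamma^{jk}, \tag{2}
$$

where $\gamma^{jk}$ is the 1-form with components $g^{kl}\Gamma^j_{lm}-g^{jl}\Gamma^k_{lm}$. The forms $\gamma^{jk}$ do not depend on $u,v$, and they vanish at the origin. Differentiating gives

$$
d\beta=2g^{jk}\,du_j\wedge dv_k+u_jv_k\,d\gamma^{jk}
+\Bigl[dg^{jk}\wedge(u_j\,dv_k-v_j\,du_k)+d(u_jv_k)\wedge\gamma^{jk}\Bigr], \tag{3}
$$

and the bracket vanishes at the origin. No third derivatives occur in (3). As $d\Theta=du\wedge dv\wedge d\beta$, the system (1) consists of **two scalar equations of second order** for $u$ and $v$.

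### Step 1. The initial data

On $\Sigma$ we prescribe

$$
u=x,\qquad u_t=2,\qquad v=y+xz,\qquad v_t=b(x,y,z), \tag{4}
$$

and we choose $b$ so that the pullback of $\Theta$ to $\Sigma$ vanishes.

Along $\Sigma$ we have $(u_k)=(1,0,0,2)$ and $(v_k)=(z,1,x,b)$. Put $a^k=g^{xk}+2g^{tk}$. By (2), the pullback of $\Theta$ is

$$
\begin{aligned}
&dx\wedge(dy+x\,dz)\wedge\bigl(a^x\,dz+a^z\,dx+a^t\,db+u_jv_k\gamma^{jk}\bigr)\\
&\qquad=\bigl(a^x+a^t(b_z-xb_y)+A+Bb\bigr)\,dx\wedge dy\wedge dz .
\end{aligned}
$$

Here $A+Bb$ is the contribution of the $\gamma^{jk}$, so $A$ and $B$ are known analytic functions of $(x,y,z)$ that vanish at the origin.

Since $a^t(0)=2\varepsilon_t\neq0$, the linear equation

$$
a^x+a^t(b_z-xb_y)+A+Bb=0
$$

can be solved for $b_z$. By Cauchy–Kovalevskaya it has an analytic solution with $b|_{z=0}=0$. Fix this $b$. As $a^x(0)=\varepsilon_x$, we have

$$
b=0,\qquad 2\varepsilon_t\,db=-\varepsilon_x\,dz\qquad\text{at the origin.} \tag{5}
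$$

### Step 2. Solving (1)

The data (4) determine all derivatives of $u,v$ of order at most two at the origin, except $u_{tt}$ and $v_{tt}$. In particular, by (4) and (5), at the origin

$$
\begin{aligned}
&du=dx+2\,dt, &\quad& du_x=du_y=du_z=0, &\quad& du_t=u_{tt}\,dt,\\
&dv=dy, && dv_x=dz, && dv_t=db+v_{tt}\,dt .
\end{aligned}
$$

Substituting in (2) and (3) and using (5), we find at the origin

$$
\begin{aligned}
\beta&=\varepsilon_x\,dv_x+2\varepsilon_t\,dv_t=2\varepsilon_t\,v_{tt}\,dt,\\
d\beta&=2\varepsilon_t\,du_t\wedge dv_t+u_jv_k\,d\gamma^{jk}
=\varepsilon_x\,u_{tt}\,dz\wedge dt+u_jv_k\,d\gamma^{jk}.
\end{aligned}
$$

Also $du\wedge dv\wedge dz\wedge dt=\Omega$ there. Hence, at the origin,

$$
d\Theta=(\varepsilon_x\,u_{tt}+c)\,\Omega,\qquad dz\wedge\Theta=2\varepsilon_t\,v_{tt}\,\Omega, \tag{6}
$$

where the constant $c$ does not depend on $u_{tt}$ or $v_{tt}$.

Regard the coefficients of $\Omega$ in $d\Theta$ and $dz\wedge\Theta$ as analytic functions of the point and of the first and second derivatives of $u,v$. By (6), at the origin and with our data, both vanish when $(u_{tt},v_{tt})=(-\varepsilon_xc,0)$. Their Jacobian there with respect to $(u_{tt},v_{tt})$ is the invertible matrix $\operatorname{diag}(\varepsilon_x,2\varepsilon_t)$.

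The implicit function theorem therefore solves (1) for $(u_{tt},v_{tt})$ as an analytic function of the remaining arguments. By Cauchy–Kovalevskaya, (1) has an analytic solution $(u,v)$ with data (4).

### Step 3. The solution satisfies $\Theta=0$

Since $du\wedge dv\wedge dz\wedge dt\ne0$ at the origin, we may use $(u,v,z,t)$ as coordinates, ranging over a small cube. By its definition, $\Theta$ has the form

$$
\Theta=du\wedge dv\wedge(f\,dz+h\,dt).
$$

The equation $dz\wedge\Theta=0$ gives $h=0$. The equation $d\Theta=0$ then says that $f(u,v,z,t)$ is independent of $t$. By Step 1, the pullback of $\Theta$ to $\{t=0\}$ vanishes, so $f(u,v,z,0)=0$. Thus $\Theta=0$.

### Step 4. The coordinates

Let $D=\operatorname{span}(\nabla u,\nabla v)$. Since $\Theta=0$, the form $\beta$ is a combination of $du$ and $dv$, which means that $[\nabla u,\nabla v]\in D$. By Frobenius there are analytic functions $r,s$ with $D=\ker dr\cap\ker ds$. Equivalently, $\nabla r$ and $\nabla s$ span $D^\perp$.

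At the origin the Gram matrix of $\nabla u,\nabla v$ is $\operatorname{diag}(\varepsilon_x+4\varepsilon_t,\ \varepsilon_y)$, which is invertible for every choice of signs. So $TM=D\oplus D^\perp$ near $p$, and $(u,v,r,s)$ is an analytic coordinate system.

In these coordinates the entries of the inverse metric are the inner products of $\nabla u,\nabla v,\nabla r,\nabla s$. The inverse metric is therefore block diagonal, and hence so is $g$. ∎

## 4. Remarks

The proof above does not depend on these remarks.

**1. Why the equation is changed.** The equation $\Theta=0$ is the pair of second-order equations by which Grant and Vickers characterise block diagonal coordinates [7, §5]. They do not use it to prove existence, and Cauchy–Kovalevskaya does not apply to it directly. Indeed, by (2), in any coordinates $u_{tt}$ and $v_{tt}$ enter $\Theta$ only through the single combination $g^{jt}(u_jv_{tt}-v_ju_{tt})$.

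The equation $d\Theta=0$ supplies a second combination. It plays the role of the curvature constraint that appears in [7, §4] as essential torsion. In Step 2 the curvature at $p$ enters only through the constant $c$, whose value is irrelevant.

Propagating a constraint by a differential identity, as in Step 3, is a classical device, familiar from the Maxwell and Einstein equations [5]. The circularity theorems of general relativity likewise show that a Frobenius obstruction vanishes by first showing that it is closed; see [1, §4].

**2. Where the data come from.** In Euclidean space the construction gives

$$
u=x+2t,\qquad v=y+z\,(x-t/2).
$$

Here $\nabla u$ is a constant vector field along which $v$ is invariant, so $[\nabla u,\nabla v]=0$. For a general metric, the term $xz$ in (4) forces $b_z(0)\ne0$, and this produces the nonzero coefficient of $u_{tt}$ in (6). The factor 2 only ensures that $\nabla u$ is not null in any signature.

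**3. The splitting at $p$ can be prescribed.** Let $P\subset T_pM$ be any nondegenerate 2-plane. The plane spanned by $\partial_u,\partial_v$ at $p$ in the final coordinates is

$$
D_p=\operatorname{span}(\varepsilon_x\partial_x+2\varepsilon_t\partial_t,\ \partial_y),
$$

which has signature $(\varepsilon_t,\varepsilon_y)$. Order the orthonormal basis defining the normal coordinates so that this is the signature of $P$. Then $D_p^\perp$ and $P^\perp$ also have the same signature, so some linear isometry of $T_pM$ takes $D_p$ to $P$. Applying this isometry to the basis and then running the proof gives $D_p=P$.

In particular, in neutral signature both block types $(++\,|\,--)$ and $(+-\,|\,+-)$ can be achieved at every point.

**4. Regularity.** Analyticity is essential to the argument only in the two applications of Cauchy–Kovalevskaya. As in [7], no claim is made about metrics that are merely smooth.
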